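\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\pagestyle{empty}
\begin{center}
{\large {\bf On the growth of the wave functions and the complete set of
extended states in the Thue-Morse lattice}}\\
\vskip 1cm
{\bf Abstract}
\end{center}

The growth of the wave functions in the Thue-Morse lattice is determined, up to
a constant factor in the exponent, at every energy of the spectrum. It is
governed by the binary digits of the integrated density of states, for site and
bond modulations of any strength. A necessary and sufficient condition for
extended states follows, and the states known from the equality of block
transfer matrices turn out to be a countable part of an uncountable family. At
rational fillings exactly four types of growth occur.

\newpage
\pagestyle{plain}

A one-dimensional lattice without periodicity can support extended states if its
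constituents become indistinguishable to the electron at some energy. The random
dimer model \cite{dunlap} is the best known example. Chakrabarti, Karmakar and
Moitra \cite{ckm} traced the extended states of the Thue-Morse (TM) lattice to a
coincidence of this kind. At the zeros of certain trace polynomials, the two
blocks of $2^n$ atoms from which the lattice is built both have the identity as
their transfer matrix. The zeros of the trace polynomials form a countable dense
subset of the spectrum \cite{axel}, and their consequences have been studied in
Refs.~\cite{bg,dt}.

This mechanism leaves the rest of the spectrum unexplained. It was once argued
that the lattice has only extended states \cite{ghosh}. Liu, Qu and Yao
\cite{lqy} proved, however, that at uncountably many energies of the spectrum
the transfer matrix over $L$ sites grows like
$\exp({\rm const}\,\sqrt L)$, and that no faster growth occurs in the spectrum.
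Recently Liu and Lv \cite{ll} showed that the spectrum has Hausdorff dimension
one. They select energies at which the trace map stays close to that of an
ordered chain, and control the small deviation by a product of sines. The same
product gives the structure factor of the lattice \cite{cheng}, whose bearing on
the electronic spectrum at weak coupling was pointed out by Luck \cite{luck}. It
also appears in the study of periodic orbits of the trace map in another region
of its variables \cite{mal}. To our knowledge, no necessary and sufficient
condition for an extended state has been given, and the growth of the wave
functions at a general energy has not been found.

The purpose of the present work is to settle both questions, without assuming
that the modulation is weak. Let $N$ be the integrated density of states at the
energy $E$, and leave aside the elementary cases $N=0,\frac12,1$. We show that
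the states at $E$ are extended if and only if
$\sum_n\prod_{j=1}^{n}|2\sin(2^j\pi N)|$ converges. This is a special case of
our main result, Eq.~(\ref{main}), which gives the growth of the transfer
matrices in terms of $N$ throughout the spectrum. The derivation has three
steps. We first find the reflection coefficient of a block, then the norm of its
transfer matrix, and finally show that the contributions of different length
scales cannot cancel.

The TM chain $ABBABAAB\ldots$ is generated from $A$ by the substitution
$A\to AB$, $B\to BA$. Let the site $l$ have the energy $\epsilon_l$ and be joined
to the next site by the hopping integral $t_l>0$. According to the $l$-th letter,
$(\epsilon_l,t_l)$ is one of two distinct pairs $(\epsilon_A,t_A)$ and
$(\epsilon_B,t_B)$. The equation
\begin{equation}
(E-\epsilon_l)\psi_l=t_l\psi_{l+1}+t_{l-1}\psi_{l-1} \label{schr}
\end{equation}
then includes the on-site model ($t_A=t_B$) and the bond model
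($\epsilon_A=\epsilon_B$). The vector $(\psi_l,t_{l-1}\psi_{l-1})$ is propagated
by the unimodular matrices
\[
M_l=\frac1{t_l}\begin{pmatrix}E-\epsilon_l&-1\\ t_l^2&0\end{pmatrix},
\qquad T_L=M_L\cdots M_1,\qquad T_0=I .
\]
As in Ref.~\cite{lqy}, we call $E$ {\em extended} if $\sup_L\|T_L\|<\infty$, that
is, if all solutions of Eq.~(\ref{schr}) are bounded. Such an energy belongs to
the spectrum, by which we always mean that of the two-sided infinite lattice.

We use the following standard properties of the integrated density of states, or
filling, $N=N(E)$ \cite{ids}. It is continuous and rises monotonically from $0$
to $1$. The spectrum is the set of energies near which it is not constant. A real
solution of Eq.~(\ref{schr}) changes sign on a fraction $1-N$ of the bonds. To
restate the last property, regard each $M_l$ as an increasing continuous map of
the real polar angle, taking $\pi/2$ to $\pi$. A sign change occurs whenever the
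angle passes an odd multiple of $\pi/2$. The mean advance of the angle over $2^n$
sites is therefore
\[
\theta_n=2^n\pi(1-N),
\]
and this is unaffected by a unimodular change of basis. For $n\ge1$ we define
\begin{equation}
R_n=\prod_{j=1}^{n-1}|2\sin(2^j\pi N)|,\qquad
\rho_n=\frac{R_n}{(R_1^2+\cdots+R_n^2)^{1/2}}, \label{R}
\end{equation}
so that $R_1=1$ and $R_{n+1}=|2\sin\theta_n|R_n$. Apart from a constant factor,
$R_n$ is the amplitude with which a block of $2^n$ sites would reflect a wave of
wave number $\pi N$ in the single-scattering approximation. We write $X\asymp Y$
when each of $X$ and $Y$ is at most a constant times the other.

The transfer matrices of the two blocks of generation $n$ obey
$A_{n+1}=B_nA_n$ and $B_{n+1}=A_nB_n$, with $A_0=M_A$ and $B_0=M_B$. Since $A_1$
and $B_1$ have the same trace, we may write
\[
A_1=u_1I+P+Q,\qquad B_1=u_1I+P-Q
\]
with $P$ and $Q$ traceless. The equality of the determinants gives $PQ+QP=0$.
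With $e_{A(B)}=E-\epsilon_{A(B)}$ one finds
\begin{equation}
u_1=\frac{e_Ae_B-t_A^2-t_B^2}{2t_At_B},\qquad
P=\frac1{2t_At_B}\begin{pmatrix}e_Ae_B&-e_A-e_B\\
t_A^2e_B+t_B^2e_A&-e_Ae_B\end{pmatrix}. \label{P}
\end{equation}
The first row of $2t_At_BQ$ is $(t_B^2-t_A^2,\,e_A-e_B)$, so that $Q\neq0$. We
assume for the present that $\det P>0$. It will be shown near the end that this
is the same as $N\ne0,\frac12,1$.

Let us identify the plane with the complex numbers $\xi$. A real unimodular
change of basis turns $P$ into multiplication by $iv_1$, where $v_1^2=\det P$.
Since $Q$ anticommutes with $P$, it becomes $\xi\mapsto b_1\bar\xi$ with
$b_1\ne0$. In this basis, in which all norms are taken from now on, we find by
induction the familiar scattering form
\begin{equation}
A_n\xi=a_n\xi+b_n\bar\xi,\qquad B_n\xi=a_n\xi-b_n\bar\xi,\qquad
|a_n|^2=1+|b_n|^2, \label{form}
\end{equation}
with $a_{n+1}=a_n^2-|b_n|^2$ and $b_{n+1}=(a_n-\bar a_n)b_n$. Put
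$a_n=u_n+iv_n$ and $\beta_n=|b_n|$. We shall often drop the index and mark the
next generation by a prime. Then
\begin{equation}
u'=1-2v^2,\qquad v'=2uv,\qquad \beta'=2|v|\beta . \label{map}
\end{equation}
This is the trace map of Ref.~\cite{axel} in other variables. For the on-site
model and odd $n$, $u_n$ and $\beta_n$ are the quantities $\alpha_n$ and
$|\beta_n|$ of Ref.~\cite{ckm}. We also set
\[
\lambda_n=\ln\|A_n\|=\ln\|B_n\|=\ln(|a_n|+\beta_n),\qquad r_n=\beta_n/|a_n| .
\]
Thus $\beta_n=\sinh\lambda_n$ and $r_n=\tanh\lambda_n$, and $r_n^2$ is the
reflection coefficient of a block in this basis.

The filling enters through a single inequality. Define real $p_n$ and $q_n$ by
$a_ne^{-i\theta_n}=p_n+iq_n$. By Eqs.~(\ref{form}), $A_n$ advances every polar
angle by an amount within $\chi=\arcsin r_n<\pi/2$ of one fixed value $\phi_A$ of
$\arg a_n$. The same holds for $B_n$ with a value $\phi_B$. As maps of the real
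angle, $B_{n-1}A_{n-1}$ and $A_{n-1}B_{n-1}$ are conjugate, and so they have the
same mean advance under iteration. Hence $|\phi_A-\phi_B|<\pi$, which means
$\phi_A=\phi_B$. The chain is a succession of these two blocks, so that
$|\theta_n-\phi_A|\le\chi$. Since $\cos\chi=1/|a_n|$, we obtain
\begin{equation}
p_n\ge1\qquad\mbox{for all } n\ge1 . \label{key}
\end{equation}

Write $s=\sin\theta$ and $c=\cos\theta$. We have $v=ps+qc$, $p=uc+vs$ and
$p^2+q^2=1+\beta^2$. The recursion $a'=a^2-\beta^2$, together with
$\theta'=2\theta$, gives the exact relations
\begin{align}
p'-1&=2(\beta^2s^2-q^2)=4vs(p-1)-2(v-s)^2, \label{pp}\\
q'&=2pq+2\beta^2sc . \label{qq}
\end{align}
Since $p\ge1$ and $p'\ge1$, the second form of Eq.~(\ref{pp}) shows that $v$ and
$s$ have the same sign or vanish together. The same is true of $u$ and $c$. This
follows from $v'=2uv$ and $s'=2sc$ if $v\neq0$, and from $p=uc$ if $v=0$. We
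refer to these facts as the sign rule. In particular, $\beta_n=0$ exactly when
$R_n=0$.

When $s\ne0$ we put $x=v/s>0$. Then
\begin{equation}
\beta'=2|s|x\beta,\qquad p'-1=2s^2(2px-x^2-1). \label{xx}
\end{equation}
The last bracket is non-negative, and it follows that
\begin{equation}
x\ge\frac1{2p},\qquad p'-1\le4s^2x(p-1),\qquad p'+1\le4px . \label{xb}
\end{equation}

For $\beta>0$ we now introduce $h=(p-1)/\beta$, and show that it is comparable
to $r$. The first form of Eq.~(\ref{pp}) gives $q^2\le\beta^2s^2$, that is,
$p^2-1\ge\beta^2c^2$. Hence $2p(p-1)\ge\beta^2c^2$. If $s\neq0$, the same
inequality in the next generation, combined with Eqs.~(\ref{xx}) and (\ref{xb}),
reads
\[
4s^2x^2\beta^2c'^2\le p'^2-1\le16s^2x^2p(p-1),
\]
so that $4p(p-1)\ge\beta^2c'^2$. Now $4c^2+c'^2=1+4c^4\ge1$, while $c^2=1$ if
$s=0$. In either case we get the first of the inequalities
\begin{equation}
\beta^2\le12\,p(p-1),\qquad h\le r\le12h, \label{hr}
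\end{equation}
and the others follow from $p\le|a|$. In particular $p>1$. The advantage of $h$
over $r$ is that, for $s\neq0$, Eqs.~(\ref{xx}) become
\begin{equation}
h'=|2s|\,(1-\delta)\,h,\qquad \delta=\frac{(x-1)^2}{2x(p-1)}\ge0 . \label{hh}
\end{equation}
Multiple scattering can therefore only reduce $h$ below its single-scattering
value. The reduction in one step is limited. Indeed Eqs.~(\ref{xx}) and
(\ref{xb}) give $\beta'\ge|s|r$, hence $r'\ge|s|r/\sqrt2$, and then
Eq.~(\ref{hr}) gives
\begin{equation}
1-\delta\ge\frac1{24\sqrt2}>\frac1{34}. \label{one}
\end{equation}

Let us fix an $n$ with $R_n\neq0$, and put $G_j=R_j^2/h_j^2$ for $j\le n$. Then
$G_{j+1}=G_j/(1-\delta_j)^2\ge G_j$. We shall prove that
\begin{equation}
G_n\asymp G_1+R_1^2+\cdots+R_n^2 \label{G}
\end{equation}
with absolute constants.

For the lower bound we show that $\delta$ cannot be very small twice in
succession. Consider a generation $j\le n-2$, so that $s$ and $s'$ are non-zero.
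From $x'=ux/c$ and $p=uc+vs$ we find
\[
p=s^2x+c^2\,x'/x .
\]
The function $(x-1)^2/x$ is unchanged under $x\to1/x$ and increases for $x\ge1$.
If $x$ or $1/x$ is at least $(p+1)/2$, then $\delta\ge(p-1)/[4(p+1)]$. Otherwise
$x<p$, and the last identity gives $x'>px>1$. With Eq.~(\ref{xb}) we then have
\[
\delta'\ge\frac{(px-1)^2}{2px\cdot4x(p-1)}
=\frac{(p-1/x)^2}{8p(p-1)}\ge\frac{p-1}{32p}.
\]
Since $\beta^2\ge p^2-1$, we have $h^2\le(p-1)/(p+1)$. In both cases, therefore,
$\max(\delta,\delta')\ge h^2/32$, and
\[
G_{j+2}\ge G_j(1+h_j^2/16)=G_j+R_j^2/16 .
\]
We sum over $j\le n-2$ and use $R_j^2\le G_j\le G_n$ for $j=n-1$ and $j=n$. The
right side of Eq.~(\ref{G}) is then at most $35G_n$.

For the upper bound, let $m\ge1$ be the smallest index for which
$\sum_{m\le j<n}h_j^2\le10^{-5}$; the sum is empty if $m=n$. By Eq.~(\ref{hr}),
$\sum\beta_j^2\le10^{-2}$ over the same range. In this range put
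$\sigma=|q|/(\beta|s|)\le1$. Then $|x-p|\le\beta\sigma$, so that $x\ge0.9$ and
$x/p\le1.1$. For $j\le n-2$, Eqs.~(\ref{qq}) and (\ref{xx}) give
\[
\sigma_j\le1.1\,|s_{j+1}|\,\sigma_{j+1}+\beta_j .
\]
We apply this twice and use $|\sin\theta\sin2\theta|\le4/(3\sqrt3)$, to get
\[
\sigma_j\le0.95\,\sigma_{j+2}+1.1\,\beta_{j+1}+\beta_j\qquad(m\le j\le n-3).
\]
Thus $Z=(\sum_{m\le j<n}\sigma_j^2)^{1/2}$ satisfies
$Z\le0.95Z+0.21+\sqrt2$, and $Z\le33$. Using $p-1\le\beta^2/2$ and
Eq.~(\ref{hr}), we also have
\[
\delta\le\frac{(p-1)^2+\beta^2\sigma^2}{x(p-1)}\le\beta^2+14\sigma^2 .
\]
Hence $\sum_{m\le j<n}\delta_j$ is bounded by an absolute constant, and by
Eq.~(\ref{one}) so is $G_n/G_m$. If $m=1$ this is the required bound. If $m>1$,
the choice of $m$ and Eq.~(\ref{one}) give
\[
\sum_{j=m-1}^{n-1}R_j^2=\sum_{j=m-1}^{n-1}G_jh_j^2\ge10^{-5}G_{m-1}
\ge10^{-5}G_m/34^2 ,
\]
which completes the proof of Eq.~(\ref{G}).

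Since $G_1\asymp1+\beta_1^{-2}$ and $R_1=1$, we have found the reflection
coefficient:
\begin{equation}
r_n^2\asymp\frac{\beta_1^2R_n^2}{1+\beta_1^2(R_1^2+\cdots+R_n^2)} .
\label{refl}
\end{equation}
The constants are independent of the generation, the energy and the parameters
of the chain. Both sides vanish if $R_n=0$. In the on-site model with unit
hopping, $\beta_1=|\epsilon_A-\epsilon_B|/2$, and in the bond model
$\beta_1=|t_A/t_B-t_B/t_A|/2$. If the constants are allowed to depend on
$\beta_1$, Eq.~(\ref{refl}) says simply that $r_n\asymp\rho_n$.

When $r_n$ is close to unity, Eq.~(\ref{refl}) does not tell us how large
$\lambda_n$ is. To find this we must use the fact that $E$ lies in the spectrum,
and we do so through the following observation. If $\cos(2^k\theta)<0$ for all
$k\ge0$, then $\sin(2^k\theta)$ alternates in sign. The binary digits of
$\theta/2\pi$ therefore alternate, and $\theta=\pm2\pi/3$ modulo $2\pi$.

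Suppose first that $|u_j|>\frac12$ and $v_j^2>\frac34$ for some $j$. By
Eqs.~(\ref{map}) these inequalities persist, with $u_k<0$ for all $k>j$. The sign
rule gives $c_k<0$, so that $\theta_{j+1}=\pm2\pi/3$ modulo $2\pi$. The same
holds at all nearby energies, and $N$ is locally constant. Consequently, in the
spectrum,
\begin{equation}
|u_j|>\tfrac12\quad\mbox{implies}\quad v_j^2\le\tfrac34 . \label{trap}
\end{equation}

Next, neither $|u|\le\frac12<|c|$ nor $|c|<\frac12<|u|$ can occur in the
spectrum. Both require $\beta>0$, because $\beta=0$ and Eq.~(\ref{key}) give
$u=c$. In the first case $v^2>\frac34$, so that $u'<-\frac12$, and
$-\frac12<c'<0$ by the sign rule. In the second case $c'<-\frac12$, and
$-\frac12\le u'<0$ by Eq.~(\ref{trap}) and the sign rule. Each case thus leads to
the other, with $c<0$ in all later generations. Our observation then gives
$|c|=\frac12$ in those generations, which neither case allows.

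Applying this result and the sign rule to $u_{j+1}=1-2v_j^2$ and
$c_{j+1}=1-2s_j^2$, we obtain two rules:
\begin{equation}
\begin{array}{lll}
|2s_j|>1&\mbox{implies}&|2v_j|\ge1,\ \mbox{ and so }\beta_{j+1}\ge\beta_j;\\[4pt]
|2s_j|<1&\mbox{implies}&\frac12<u_{j+1}\le1,\ \mbox{ and so }\beta_{j+1}<1 .
\end{array} \label{rules}
\end{equation}
The last step uses Eq.~(\ref{trap}) and $\beta^2=u^2+v^2-1$. However large
$\beta$ may have become, a single decrease of $R$ brings it back below unity.

It remains to see how fast $\beta$ grows while $R$ increases. We always have
$\beta'\le2|a|\beta$, that is, $\lambda'\le2\lambda$. By Eqs.~(\ref{map}) and
(\ref{trap}), at least one of two successive generations has $v^2\le\frac34$, and
for it $\lambda'\le\lambda+\ln\sqrt3$. Hence
\begin{equation}
\lambda_{j+2}+\ln3\le2(\lambda_j+\ln3). \label{up}
\end{equation}
Suppose now that $R_j<R_{j+1}<R_{j+2}$. Either $|u_j|\le\frac12$, or else
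$\frac14\le v_j^2\le\frac34$ and $|u_{j+1}|\le\frac12$. One of the two
generations therefore has $v^2\ge\frac34+\beta_j^2$, while the other has
$|2v|\ge1$. This gives
\begin{equation}
\beta_{j+2}\ge\sqrt3\,\beta_j,\qquad 2\beta_{j+2}\ge(2\beta_j)^2 . \label{low}
\end{equation}
Under the same assumption one of $4s_j^2$ and $4s_{j+1}^2$ is at least $3$. From
$\rho_{j+1}^{-2}=1+\rho_j^{-2}/(4s_j^2)$ we then get
\begin{equation}
\rho_{j+2}^{-2}\le2+\tfrac13\rho_j^{-2}. \label{rho}
\end{equation}

For each $n$, let $n_0\le n$ be the smallest index such that
$R_{n_0}<R_{n_0+1}<\cdots<R_n$, and define
\begin{equation}
m_n=\mbox{the number of } j \mbox{ with } n_0\le j<n \mbox{ and }
\rho_j\ge\tfrac12 . \label{m}
\end{equation}
Like $\rho_n$, this number depends on $N$ alone. Let $R_n\ne0$. By
Eqs.~(\ref{rules}), $\beta_j$ is non-decreasing for $n_0\le j\le n$, and
$\beta_{n_0}\le\beta_*$, where $\beta_*=\max(1,\beta_1)$. An exception may arise
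if $|2s_j|=1$ for some $j$. This happens for at most one $j$, since afterwards
$|2s|=\sqrt3$, and we then include $\beta_{j+1}$ in the maximum defining
$\beta_*$. From here on the constants may depend on $\beta_1$ and $\beta_*$.

Let $k$ be the number of $j$ with $n_0\le j<n$ and $\beta_j\ge1$. Note that
$\beta<1$ implies $\beta'<2\sqrt2$. If $k=0$, then
$\beta_n\le\max(\beta_*,2\sqrt2)$ and $\lambda_n\asymp r_n$. If $k\ge1$, then
$1\le\beta_{n-k}\le\max(\beta_*,2\sqrt2)$. In this case $r_n\asymp1$, and
Eqs.~(\ref{up}) and (\ref{low}) give $\lambda_n\asymp2^{k/2}$. In both cases
$\lambda_n\asymp2^{k/2}\rho_n$.

Moreover $|k-m_n|$ is bounded. To see this we use $r_j\asymp\rho_j$ in the range
$n_0\le j\le n$. Once $\rho_j\ge\frac12$, $\beta_j$ is bounded below, and
Eq.~(\ref{low}) makes $\beta\ge1$ from a bounded number of steps onward. Once
$\beta_j\ge1$, $\rho$ is bounded below, and Eq.~(\ref{rho}) makes
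$\rho^{-2}\le4$ from a bounded number of steps onward. We conclude that, in the
spectrum,
\begin{equation}
\ln\|A_n\|=\lambda_n\asymp2^{m_n/2}\rho_n . \label{block}
\end{equation}
This remains true when $R_n=0$, since both sides then vanish.

We now pass from the blocks to arbitrary lengths. Let $\Gamma_n$ be the largest
value of $\|T_L\|$ for even $L\le2^n$. Including odd $L$, or returning to the
original basis, changes $\ln\Gamma_n$ by an amount bounded in $n$. Thus
$\Gamma_n$ measures the largest amplitude which a solution with normalised
initial values can reach within $2^n$ sites. We claim that, whenever $\det P>0$,
\begin{equation}
\frac1{602}\sum_{j=1}^n\lambda_j\le\ln\Gamma_n\le\sum_{j=1}^n\lambda_j .
\label{sum}
\end{equation}
The upper bound holds because the binary expansion of $L$ divides the first $L$
sites into blocks of distinct generations. For the lower bound we follow the area
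$|K_n|$ of the convex set
\[
K_n=\{\xi:\ |T_L\xi|\le1\mbox{ for all even }L,\ 0\le L\le2^n\}.
\]
This set is symmetric about the origin, lies in the unit disc, and contains the
disc of radius $1/\Gamma_n$.

We need an elementary estimate of a kind usual in convex geometry. Let $X$ and
$Y$ be compact convex sets of equal positive area, symmetric about the origin,
with $|X\cap Y|\ge\kappa|X|$ and $\kappa>0$. Then the averages of the square of
any real linear function $f$ over the two sets satisfy
\begin{equation}
\langle f^2\rangle_X\le\kappa^{-100}\langle f^2\rangle_Y . \label{conv}
\end{equation}
To prove this, let $F_X=\max_X|f|>0$. The values of $f$ on $X$ have an even
concave probability density on $[-F_X,F_X]$, which is therefore at most $1/F_X$.
It follows that $F_X^2/12\le\langle f^2\rangle_X\le F_X^2$, and similarly for $Y$.
Splitting $X$ into $X\cap Y$ and the remainder, we get
\[
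\langle f^2\rangle_X\le\langle f^2\rangle_Y+12(1-\kappa)\langle f^2\rangle_X .
\]
This proves Eq.~(\ref{conv}) for $\kappa\ge23/24$, where
$1-12(1-\kappa)\ge\kappa^{24}$. The bound on the density also gives
$\kappa\le2F_Y/F_X$, and hence
$\langle f^2\rangle_X\le48\kappa^{-2}\langle f^2\rangle_Y$. This proves
Eq.~(\ref{conv}) for $\kappa<23/24$, where $48<\kappa^{-98}$.

By Eqs.~(\ref{form}), interchanging $A_1$ and $B_1$ is the same as conjugating by
$\xi\mapsto i\xi$. The set analogous to $K_n$ for the block $B_n$ is therefore
$iK_n$. The block $B_{n+2}$ consists of $B_n,A_n,A_n,B_n$ in this order. Hence a
vector of $iK_{n+2}$ lies in $A_nK_n\cap K_n$ after two of these blocks, and in
$A_nK_n\cap iK_n$ after three. The transfer matrices preserve area, so that both
intersections have area at least $\kappa|K_n|$, with $\kappa=|K_{n+2}|/|K_n|$.

Put $\Lambda=\kappa^{-100}$. By Eq.~(\ref{conv}), $\langle f^2\rangle_{A_nK_n}$
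is within a factor $\Lambda$ of both $\langle f^2\rangle_{K_n}$ and
$\langle f^2\rangle_{iK_n}$, and hence of their mean. This mean is a quadratic
form in $f$ invariant under a quarter turn, so it equals $\gamma\|f\|^2$ with
$\gamma>0$. It follows that
$\langle f^2\rangle_{K_n}\ge\Lambda^{-2}\gamma\|f\|^2$ for all $f$, and therefore
\[
\Lambda^{-2}\gamma\|f\circ A_n\|^2\le\langle(f\circ A_n)^2\rangle_{K_n}
=\langle f^2\rangle_{A_nK_n}\le\Lambda\gamma\|f\|^2 .
\]
Thus $\|A_n\|^2\le\Lambda^3$, or $|K_{n+2}|\le e^{-\lambda_n/150}|K_n|$.
Multiplying these inequalities we find, for $n\ge2$,
\[
\pi^2\Gamma_n^{-4}\le|K_{n-1}||K_n|
\le\pi^2\exp\Big(-\frac1{150}\sum_{j=1}^{n-2}\lambda_j\Big).
\]
Since $\lambda_j\le\ln\Gamma_n$ for every $j\le n$, Eq.~(\ref{sum}) follows.

Combining Eqs.~(\ref{block}) and (\ref{sum}), we reach our main result. {\em At
every energy of the spectrum with $N\ne0,\frac12,1$, and for all $n\ge1$,}
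\begin{equation}
\ln\Gamma_n\asymp\sum_{j=1}^n2^{m_j/2}\rho_j , \label{main}
\end{equation}
{\em where $\rho_j$ and $m_j$ are the functions of $N$ defined in
Eqs.~(\ref{R}) and (\ref{m}).} The constants depend only on $\beta_1$, except at
the countably many fillings with $|2\sin(2^j\pi N)|=1$ for some $j$, where they
may also depend on $E$.

The condition for extended states now follows. By Eqs.~(\ref{sum}) and
(\ref{refl}), neither of which assumes that $E$ is in the spectrum, $\Gamma_n$ is
bounded exactly when $\sum\rho_n$ converges. This is so if $\sum R_n$ converges,
because $\rho_n\le R_n$. Conversely, if $\sum\rho_n$ converges, then
$R_1^2+\cdots+R_n^2=\prod_{j=2}^n(1-\rho_j^2)^{-1}$ is bounded, and
$R_n\asymp\rho_n$. Hence {\em an energy with $N\neq0,\frac12,1$ is extended if
and only if}
\begin{equation}
\sum_{n=1}^{\infty}\ \prod_{j=1}^{n}|2\sin(2^j\pi N)|<\infty . \label{crit}
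\end{equation}
Each such filling belongs to exactly one energy, since the interior of a plateau
of $N(E)$ lies outside the spectrum. The series terminates when the denominator
of $N$ is a power of $2$. By the sign rule and Eqs.~(\ref{map}), this happens
exactly when some $u_j$ vanishes, and we recover the states of
Refs.~\cite{ckm,axel}. At all the other solutions of Eq.~(\ref{crit}) the states
are extended although $A_n\neq B_n$ in every generation.

The form of the extended wave functions is also fixed. We have
$|a_n-e^{i\theta_n}|^2=\beta_n^2-2(p_n-1)\le\beta_n^2$. Hence $A_n$ and $B_n$
differ from the rotation $O(\theta_n)$ through $\theta_n$ by at most $2\beta_n$ in
norm. Dividing the first $2^nk$ sites into blocks of distinct generations, we
obtain for all $k\ge0$
\[
\|T_{2^nk}-O(k\theta_n)\|\le\exp\Big(2\sum_{j\ge n}\beta_j\Big)-1 .
\]
Consider the complex solution which starts from the eigenvector of $O(\theta)$
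with eigenvalue $e^{i\theta}$. On the successive blocks of $2^n$ sites it is the
Bloch factor $e^{ik\theta_n}$ times one of two fixed patterns, arranged in the TM
order. The error is at most a constant times $\sum_{j\ge n}R_j$, uniformly along
the chain.

We still have to deal with the assumption $\det P>0$. Where it holds, $v_1\ne0$,
and the sign rule gives $N\ne0,\frac12,1$. By Eqs.~(\ref{P}), $\det P$ is a
quartic in $E$ with negative leading coefficient. At the two zeros of $u_1$ it
equals $(t_A^2e_B^2+t_B^2e_A^2)/(2t_At_B)^2>0$, and midway between them, where
$e_A+e_B=0$, it is not positive. It is therefore positive on exactly two bounded
open intervals. At their ends $v_1\to0$, and then $s_1\to0$ because
$|s_1|\le2|a_1||v_1|$ by Eq.~(\ref{xb}). Being continuous and monotonic, $N(E)$
maps these intervals onto $(0,\frac12)$ and $(\frac12,1)$, and takes only the
values $0,\frac12,1$ elsewhere. This proves the equivalence stated earlier.

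It also shows that the open set $\det P<0$ lies outside the spectrum. There
remain at most four energies, with $\det P=0$; in the on-site model these are the
band edges discussed in Ref.~\cite{ghosh}. Here $P^2=0$ and $u_1\ne0$, and direct
multiplication gives $A_3=B_3=I+4u_1P$. Hence $T_{8k}=I+4ku_1P$, and the growth
is linear unless $P=0$. By Eqs.~(\ref{P}) this requires
$E=\epsilon_A=\epsilon_B$. The band centre of the bond model is thus the only
extended energy with $N=0$, $\frac12$ or $1$, and the classification is complete.

As an illustration, let $N$ be a rational number whose denominator is not a
power of $2$. The factors $|2\sin(2^j\pi N)|$ are then eventually periodic, and
none of those in the period equals $1$. Let $\Pi$ be their product over a period.
For $\Pi<1$, $\rho_n$ decreases geometrically. For $\Pi=1$ we have
$\rho_n\asymp n^{-1/2}$. In both cases $m_n$ is bounded. For $\Pi>1$ we have
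$\rho_n\asymp1$, and $m_n$ is bounded if some factor in the period is below $1$;
otherwise $n-m_n$ is bounded, by Eq.~(\ref{rho}). With $L=2^n$ and constants
depending on $E$, Eq.~(\ref{main}) leaves four possibilities:
\[
\begin{array}{lll}
\Pi<1:&\ln\Gamma_n\asymp1,&\mbox{e.g. }N=1/17;\\[3pt]
\Pi=1:&\ln\Gamma_n\asymp\sqrt{\ln L},&\mbox{e.g. }N=1/15;\\[3pt]
\Pi>1,\mbox{ some factor below }1:&\ln\Gamma_n\asymp\ln L,&\mbox{e.g. }N=1/7;\\[3pt]
\mbox{all factors above }1:&\ln\Gamma_n\asymp\sqrt L,&\mbox{e.g. }N=1/5 .
\end{array}
\]
The examples are easily checked. For $N=1/17$ we have
$\Pi<(2\pi/17)(4\pi/17)(8\pi/17)\cdot2<1$. For $N=1/15$ and $N=1/7$, $\Pi^2$ is
the value at $1$ of the corresponding cyclotomic polynomial, namely $1$ and $7$.
Finally $2\sin(\pi/7)<1<2\sin(\pi/5)<2\sin(2\pi/5)$. The first line gives
explicit extended states outside the family of Ref.~\cite{ckm}. The second gives
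states which are unbounded but grow more slowly than any power of $L$. In the
third the growth lies between two powers of $L$, and in the fourth it has the
rate found in Ref.~\cite{lqy}.

The extended energies are numerous in one sense and rare in another. On the
Cantor sets constructed in Ref.~\cite{ll} for the on-site model, $\beta_n$ decays
geometrically. By Eq.~(\ref{sum}) these sets consist of extended energies, which
therefore have Hausdorff dimension one. In particular Eq.~(\ref{crit}) has
uncountably many solutions. On the other hand, $\ln R_n$ is an ergodic sum, for
the map $N\to2N$ modulo $1$, of an integrable function with zero mean. By
Atkinson's theorem \cite{atk}, such sums return arbitrarily close to zero
infinitely often for almost every starting point. Eq.~(\ref{crit}) thus fails for
almost every filling, and the extended states carry zero weight in the density of
states.

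The parameters of the chain do not appear in Eq.~(\ref{crit}). They determine the
energy at which a given filling is reached, but the extended fillings are the
same for all the chains described by Eq.~(\ref{schr}), apart from the band centre
noted above. It was asserted in Ref.~\cite{ckm} that the bond model has no
extended states, and this has already been corrected in Ref.~\cite{bond}. We see
now that the two models obey the same growth law at every filling other than
$0,\frac12,1$. Our estimates do have two limitations. They fix $\ln\Gamma_n$ only
up to a constant factor, and so do not give the exponents of the power laws. They
also concern the largest solution, and do not exclude a single bounded solution
at an energy which is not extended.

In summary, we have expressed the growth of the wave functions at every energy of
the TM spectrum in terms of the filling. An extended state does not require the
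two blocks to become identical at any stage. It requires only that their
differences be summable over the generations, and the single-scattering
amplitudes decide this exactly, however strong the modulation.

\newpage
\end{document}
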